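\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\Alb}{\operatorname{Alb}}

\begin{document}

\title[Albanese dimension $g$ and degree of irrationality $g+1$]
{Varieties of Albanese dimension $g$ with degree of irrationality $g+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that complex projective varieties of Albanese dimension $g$ and degree of irrationality $g+1$ exist if and only if $g\le 5$. In particular, no abelian variety of dimension at least $6$ attains the Alzati--Pirola bound.
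\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The \emph{degree of irrationality} $\irr(X)$ of a smooth complex projective variety $X$ is the least degree of a dominant rational map $X\dashrightarrow\bbP^{\dim X}$; see \cite{CM} for a survey. For irregular varieties the basic estimate goes back to a 1992 paper of Alzati and Pirola \cite{AP}. If the Albanese image of $X$ has dimension $g$, for instance if $X$ is an abelian variety of dimension $g$, then
\begin{equation}\label{eq:AP}
\irr(X)\ge g+1.
\end{equation}

For a \emph{very general} abelian variety of dimension $g\ge3$, Martin \cite{Ma} raised the bound to $g+2$, and Colombo, Martin, Naranjo and Pirola \cite{CMNP} raised it to $(3g+1)/2$. Their proofs move the variety in moduli. For an arbitrary abelian variety, \eqref{eq:AP} has remained, as far as we know, the best available bound. It is attained by elliptic curves and by some abelian surfaces \cite{TY}, which Huang, Jiang and Yang have recently classified \cite{HJY}. As they observe, it is also attained by the cube of the elliptic curve with $j=1728$, thanks to \cite{COT,CT}. Whether \eqref{eq:AP} is sharp for abelian varieties of higher dimension is a question raised in the introduction of \cite{CMNP}.

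Here we determine the values of $g$ for which \eqref{eq:AP} can be an equality. We prove that \emph{every smooth projective variety of Albanese dimension $g\ge6$ satisfies}
\[
\irr(X)\ge g+2,
\]
and that the same bound holds for the degree of a generically finite map onto any rationally connected variety (Theorem \ref{thm:main}). This answers the question of \cite{CMNP} in the negative for all $g\ge6$, with no generality assumption. The threshold is exact: \emph{for each $g\le5$ there is a variety of dimension and Albanese dimension $g$ with $\irr=g+1$} (Theorem \ref{thm:ex}).

Our examples for $g=4,5$ are generically finite covers of abelian varieties. We do not decide whether abelian varieties themselves attain \eqref{eq:AP} in these two dimensions, nor do we classify the cases of equality for $g\le5$.

The paper is organized as follows. In Section \ref{sec:prel} we fix notation, recall the trace argument behind \eqref{eq:AP}, and reduce to the case $\dim X=g$.

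In Section \ref{sec:str} we study a map $X\dashrightarrow Y$ of degree $g+1$. The differentials of its sheets turn out to lie in a pencil. This produces a multivalued closed coframe $\eta$ on $Y$, and multivalued functions $t_1,\dots,t_{g+1}$, one for each sheet. We show that the $t_i$ either are constant or contain a system of local coordinates.

In the second case, the behaviour of the $1$--forms of $X$ at the poles of the $t_i$ is governed by a Knizhnik--Zamolodchikov system. Section \ref{sec:KZ} deals with the algebraic solutions of this system. In Section \ref{sec:hol} we deduce that, for $g\ge6$, the coframe $\eta$ becomes holomorphic on a cyclic cover of $Y$.

In Section \ref{sec:six} we multiply Galois conjugates of the cohomology classes of $\eta$ to obtain a non--zero holomorphic form on $Y$, which proves the bound. Section \ref{sec:five} contains the examples, and the Appendix contains an elementary lemma on sums of units modulo $N$.

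\section{Preliminaries and notation}\label{sec:prel}

\subsection{General facts}
Varieties are irreducible and defined over $\bbC$. A rational differential form is called \emph{holomorphic} if it is regular on a smooth projective model. This can be checked after pulling back by a dominant generically finite map. We will need two known facts on closed $1$--forms; for the second, compare \cite{SS}.

\begin{lemma}\label{lem:closed}
On a smooth projective variety $Y$ with $H^1(Y,\bbC)=0$, every closed rational $1$--form can be written as $dh+\sum\rho_\nu\, d\log h_\nu$, with $h,h_\nu\in\bbC(Y)$ and $\rho_\nu\in\bbC$.
\end{lemma}

\begin{proof}
The residue divisor is homologous to zero, so it is a complex combination of principal divisors. After subtracting the corresponding logarithmic differentials, the form has no residues. Its periods then define a class in $H^1(Y,\bbC)=0$, so it has a rational primitive.
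\end{proof}

\begin{lemma}\label{lem:ext}
A closed rational $1$--form $\eta$ which is regular on the smooth locus $Z^\circ$ of a normal projective variety $Z'$ is holomorphic.
\end{lemma}

\begin{proof}
Let $Z\to Z'$ be a resolution which is an isomorphism over $Z^\circ$. The classes of the exceptional divisors are linearly independent, so $H^1(Z,\bbC)\cong H^1(Z^\circ,\bbC)$. Hence $[\eta]=[\alpha+\bar\beta]$ on $Z^\circ$, with $\alpha,\beta$ holomorphic on $Z$. A general complete intersection curve of $Z'$ is smooth and lies in $Z^\circ$. By the Hodge decomposition of this curve, $\eta$ and $\alpha$ agree on it. Such curves pass through a general point in a general direction, so $\eta=\alpha$.
\end{proof}

\subsection{The trace identity}
By a \emph{cover} we mean a dominant, generically finite rational map $f:X\dashrightarrow Y$ of smooth projective varieties such that
\begin{equation}\label{eq:noforms}
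H^0(Y,\Omega^k_Y)=0\quad\text{for all }k>0.
\end{equation}
Every rationally connected variety satisfies \eqref{eq:noforms}. We write $n$ for the degree of $f$ and $g\ge1$ for the Albanese dimension of $X$.

Choose $g$ holomorphic $1$--forms on $X$ with non--zero wedge product, and regard them as one closed form $\omega$ with values in $V=\bbC^g$. Let $Z$ be a smooth projective variety, generically finite over $Y$, on which the $n$ sheets of $f$ are given by morphisms $\pi_i:Z\to X$. We replace $Z$ by a further generically finite cover whenever convenient. Set $\omega_i=\pi_i^*\omega$. At a general point, with tangent space $T$, each $\omega_i$ is a surjective linear map $T\to V$.

If $\alpha$ is a holomorphic form of positive degree on $X$, then $\sum\pi_i^*\alpha$ comes from a holomorphic form on $Y$, so it vanishes. Thus $\sum_i\bigwedge^k\omega_i=0$ for all $k>0$. Expanding the determinants, we get
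\begin{equation}\label{eq:trace}
\sum_{i=1}^n\det(1_V-\omega_iL)=n\quad\text{for every linear map }L:V\to T.
\end{equation}
In particular, \emph{there is no $L$ for which each $\omega_iL$ has a non--zero fixed vector}. The first assertion of the next lemma is \eqref{eq:AP}.

\begin{lemma}\label{lem:AP}
One has $n\ge g+1$. If $n=g+1$, then at a general point $\ker(\omega_i-\omega_j)=\ker\omega_i=\ker\omega_j$ for all $i\ne j$.
\end{lemma}

\begin{proof}
If $n\le g$, choose $e_i\in T$ such that the vectors $\omega_ie_i$ are independent, and choose $L$ with $L(\omega_ie_i)=e_i$. This contradicts \eqref{eq:trace}.

Let $n=g+1$. If $\omega_ie=\omega_je\ne0$, the same construction works with $e_i=e_j=e$, since only $g$ independent vectors are now needed. Hence $\ker(\omega_i-\omega_j)$ lies in both $\ker\omega_i$ and $\ker\omega_j$. Its codimension is at most $g$, so the three spaces coincide.
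\end{proof}

We call a cover \emph{extremal} if $n=g+1$ and $\dim X=g$.

\begin{corollary}\label{cor:red}
If there is a cover with $n=g+1$, then there is an extremal cover with the same $g$.
\end{corollary}

\begin{proof}
Sending a general point of $Y$ to the image of its fibre in $\Alb(X)$ defines a map $Y\dashrightarrow\operatorname{Sym}^n\Alb(X)$. At a general point of $X$, the kernel of $\omega$ is the kernel of the differential of the Albanese map. So, by Lemma \ref{lem:AP}, the image $Y_1$ of $Y$ has dimension $g$. The image $X_1$ of $X$ in $Y_1\times\Alb(X)$ has degree at most $n$ over $Y_1$, and it maps onto the Albanese image of $X$. Pass to smooth models. Since $Y$ dominates $Y_1$, the latter satisfies \eqref{eq:noforms}. By Lemma \ref{lem:AP}, the degree of $X_1\dashrightarrow Y_1$ is exactly $g+1$.
\end{proof}

\section{The structure of extremal covers}\label{sec:str}

In this section $f$ is an extremal cover with $g\ge3$.

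\subsection{The pencil of coframes}
The structure described below is akin to the Veronese webs of Gelfand and Zakharevich \cite{GZ}. The second equation in \eqref{eq:main} is of L\"owner type, as in \cite{GT}.

\begin{proposition}\label{prop:str}
There exist a rational $V$--valued $1$--form $\bar\eta$ on $Y$, invertible at a general point, distinct rational functions $\bar t_1,\dots,\bar t_n$ on $Z$ with sum zero, and a closed rational $1$--form $\vartheta$ on $Y$, with the following property. Near a general point, let $s$ be a solution of $d\log s=\vartheta$, and put
\[
\eta=s\bar\eta,\qquad t_i=s\bar t_i,\qquad p(\lambda)=\prod_{i=1}^n(\lambda-t_i).
\]
Then $d\eta=0$, and there are an endomorphism $U$ of the tangent bundle and a scalar $1$--form $\phi$ such that, for all $i$,
\begin{equation}\label{eq:main}
\omega_i\circ(t_i-U)=\eta,\qquad dt_i\circ(t_i-U)=\phi.
\end{equation}
Moreover each $t_i-U$ is invertible, and
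\begin{equation}\label{eq:eta}
n\eta=\sum_i t_i\omega_i,\qquad p'(U)=0.
\end{equation}
\end{proposition}

\begin{proof}
Put $\xi_i=\omega_i^{-1}:V\to T$. By Lemma \ref{lem:AP}, the map $\xi_i-\xi_j=\xi_i(\omega_j-\omega_i)\xi_j$ is invertible for $i\neq j$.

\begin{claim}\label{cl:line}
At a general point, $\xi_1,\dots,\xi_n$ lie on an affine line of $\operatorname{Hom}(V,T)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:line}]
Otherwise we may assume that $D=(\xi_2-\xi_3)^{-1}(\xi_1-\xi_3)$ is not a scalar. Choose $v_1$ such that $v_1$ and $v_2=-Dv_1$ are independent, and put $v_3=-v_1-v_2$. Then $\xi_1v_1+\xi_2v_2+\xi_3v_3=0$. Complete $v_1,v_2$ to a basis of $V$ by vectors $v_4,\dots,v_n$. There is a linear map $L$ with $Lv_i=\xi_iv_i$ for all $i$, including $i=3$. Then $\omega_iL$ fixes $v_i$ for all $i$, contradicting \eqref{eq:trace}.
\end{proof}

The $\xi_i$ form a set of conjugates over $\bbC(Y)$. So their barycentre $-C$ and the direction of the line are defined over $\bbC(Y)$, and we can write $\xi_i=\bar t_i\bar S-C$, with $\bar S$ defined over $\bbC(Y)$ and invertible. The $\bar t_i$ are distinct and have sum zero. Set $\bar\eta=\bar S^{-1}$.

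For the moment let $s$ be any local non--vanishing holomorphic function. Define $\eta,t_i,p$ as in the statement, and put $S=\eta^{-1}$ and $U=C\eta$. Then $\xi_i=t_iS-C$, so $t_i-U=\xi_i\eta$ is invertible and the first equation in \eqref{eq:main} holds. Since $\sum\omega_i=0$, summing this equation gives $n\eta=\sum t_i\omega_i$. We also get $\sum(t_i-U)^{-1}=0$, that is, $p'(U)=0$.

\begin{claim}\label{cl:quad}
There are $V^*$--valued functions $\ell_0,\ell_1,\ell_2$ such that
\[
dt_i\circ\xi_i=t_i^2\ell_2+t_i\ell_1+\ell_0\quad\text{for all }i,
\qquad d\eta=(\ell_2\circ\eta)\wedge\eta.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:quad}]
Consider the injective linear map
\[
\iota:V^*\to\operatorname{Hom}(\textstyle\bigwedge^2V,T),\qquad
\iota(\ell)(v,w)=\ell(v)Sw-\ell(w)Sv.
\]
Since $\omega_i$ is closed, the vector fields $\xi_iv$, for $v\in V$, commute. Expanding $[t_iSv-Cv,\,t_iSw-Cw]=0$ gives
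\[
t_i^2Q_2+t_iQ_1+Q_0+\iota(dt_i\circ\xi_i)=0,
\]
where the $Q_k$ do not depend on $i$ and $Q_2(v,w)=[Sv,Sw]$. There are at least three distinct $t_i$, so $Q_k=-\iota(\ell_k)$ for suitable $\ell_k$. This proves the first formula. The second follows from $d\eta(Sv,Sw)=-\eta([Sv,Sw])=\ell_2(v)w-\ell_2(w)v$.
\end{proof}

Taking $s=1$, we find $d\bar\eta=-\vartheta\wedge\bar\eta$ for a unique $1$--form $\vartheta$, which is therefore rational on $Y$. Differentiating gives $d\vartheta\wedge\bar\eta=0$. The components of $\bar\eta$ form a coframe and $g\ge3$, so $d\vartheta=0$.

Now take $s$ with $d\log s=\vartheta$. Then $d\eta=0$, so $\ell_2=0$ and $dt_i=(t_i\ell_1+\ell_0)\circ\omega_i$. Summing over $i$ gives $0=n\,\ell_1\circ\eta$, whence $\ell_1=0$. Thus the second equation in \eqref{eq:main} holds with $\phi=\ell_0\circ\eta$.
\end{proof}

\subsection{The rank of an extremal cover}
Let $\ft\subset\bbC^n$ be the hyperplane where the coordinates have sum zero. It has dimension $g$. The \emph{rank} $r$ of $f$ is the generic rank of the locally defined map $t=(t_1,\dots,t_n)$ to $\ft$.

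\begin{proposition}\label{prop:rank}
Either $r=0$ or $r=g$.
\end{proposition}

\begin{proof}
Suppose $0<r<g$, and work near a general point. By partial fractions, the operators $(t_i-U)^{-1}$ span $\bbC[U]$. So by \eqref{eq:main} the forms $dt_i$ span $\phi\circ\bbC[U]$. Hence $K=\bigcap\ker dt_i$ is $U$--invariant, and the monic polynomial $m$ of least degree with $\phi\circ m(U)=0$ has degree $r$. By \eqref{eq:eta}, $m$ divides $p'$.

Let $u$ be a root of $p'/m$. As $p$ has simple roots, $p(u)\ne0$. Using $\sum(t_i-u)^{-1}=0$ we find
\[
d\log p(u)=\sum_i\frac{dt_i}{t_i-u}=\phi\circ R(U),
\]
where
\[
R(\lambda)=\sum_i\frac1{(t_i-u)(t_i-\lambda)}=-\frac{p'(\lambda)}{(\lambda-u)\,p(\lambda)}.
\]
Since $m$ divides $p'/(\lambda-u)$, we conclude that
\begin{equation}\label{eq:crit}
p(u)\text{ is a non--zero constant.}
\end{equation}
But $p(u)/s^n$ is an algebraic function, so $s$ is algebraic. After changing $Z$, we may assume that $t$ is a morphism $Z\to\bbP(\ft\oplus\bbC)$.

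Let $F$ be a component of a general fibre of $t$. Its tangent space is $K$. The minimal polynomial $\chi$ of $U|_K$ has degree $k$ with $1\le k\le g-1$. It divides $p'$, so it is constant along $F$. By \eqref{eq:main}, for $c\in\bbC^n$ the form $\sum c_i\omega_i$ vanishes on $F$ if and only if $\sum c_i/(t_i-\lambda)\equiv0$ modulo $\chi$. Equivalently, $c$ annihilates the $k$--dimensional space
\[
W=\bigl\{\bigl(h(t_i)/\chi(t_i)\bigr)_{1\le i\le n}\ :\ h\in\bbC[\lambda],\ \deg h<k\bigr\}.
\]
A holomorphic $1$--form vanishes on $F$ if and only if its class in $H^1(F,\bbC)$ does. The kernel of $H^1(Z,\bbC)\to H^1(F,\bbC)$ is locally constant as $F$ moves. Therefore $W$ is locally constant.

Fix a basis $w^1,\dots,w^k$ of $W$, and consider the $n+1$ fixed points
\[
[1:w_i^1:\dots:w_i^k]\quad(1\le i\le n),\qquad[1:0:\dots:0]
\]
of $\bbP^k$. They are the images of $t_1,\dots,t_n,\infty$ under a parametrization $[\chi:h_1:\dots:h_k]$ of a rational normal curve. Since $n+1\ge k+3$, only one rational normal curve passes through them. So $(t_1,\dots,t_n,\infty)$ is constant up to projectivities of $\bbP^1$. As $\sum t_i=0$, this means that $t$ is a scalar function times a constant vector. By \eqref{eq:crit} the scalar function is constant, so $r=0$, a contradiction.
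\end{proof}

\section{Remarks on a Knizhnik--Zamolodchikov system}\label{sec:KZ}

In this section $t_1,\dots,t_n$ are the coordinates on $\ft$, and we call the hyperplanes $t_i=t_j$ \emph{mirrors}. For $\kappa\in\bbC$, consider on the complement of the mirrors the system
\begin{equation}\label{eq:KZ}
d\beta_i=-\kappa\sum_{j\ne i}(\beta_i-\beta_j)\,d\log(t_i-t_j),\qquad\sum_i\beta_i=0.
\end{equation}
It is integrable, $S_n$--equivariant, and has regular singularities (see \cite{Ko}). So the braid group $B_n$ acts on its $(n-1)$--dimensional space of local solutions. All solutions are homogeneous of degree $-n\kappa$.

The residue along $t_i=t_j$ is $-\kappa(1-(ij))$, where $(ij)$ is the transposition. Hence, with a suitable orientation, the standard generators $R_1,\dots,R_{n-1}$ of $B_n$, which are mutually conjugate, have eigenvalues
\[
1,\dots,1,-q,\qquad q=e^{-2\pi\sqrt{-1}\,\kappa}.
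\]
If $2\kappa\notin\bbZ$, the solutions fixed by a half twist about $t_i=t_j$ are those which are holomorphic across this mirror. An eigenvector for $-q$ is $(t_i-t_j)^{-2\kappa}$ times a holomorphic vector whose $l$--th component vanishes on the mirror for all $l\ne i,j$.

We call a solution \emph{projectively algebraic} if it is a scalar function times a vector of algebraic functions. The last step of the following proof is the classical obstruction to finite monodromy for the Burau representation; compare \cite{Co,Mc}.

\begin{proposition}\label{prop:KZ}
Let $n\ge7$, and let $\beta\ne0$ be a projectively algebraic solution of \eqref{eq:KZ}. Then $\beta$ is algebraic, $\kappa\in\bbQ$, and $\kappa\notin(0,1/n]$.
\end{proposition}

\begin{proof}
Two pointwise proportional solutions differ by a constant factor. So the line $\bbC\beta$ has a finite $B_n$--orbit. Let $M$ be the span of this orbit, let $G$ be the image of $B_n$ in $\mathrm{GL}(M)$, and let $G_0$ be the normal subgroup of finite index which preserves each line of the orbit. The group $G_0$ is diagonalizable. Each $R_i$ has a power in $G_0$, so it is diagonalizable on $M$. Since the singularities are regular, $\beta$ is algebraic as soon as $G$ is finite.

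If $2\kappa\in\bbZ$, then $R_i^2=1$ on $M$. So $G$ is a quotient of $S_n$, and we are done. From now on we assume $2\kappa\notin\bbZ$.

\begin{claim}\label{cl:inv}
If $B_n$ preserves a line of solutions, then $\kappa\in\bbQ\setminus(0,1/n]$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:inv}]
All half twists act on the line by the same scalar, which is $1$ or $-q$. In the first case a generator of the line extends to a polynomial map on $\ft$, so $-n\kappa$ is a non--negative integer. In the second case a generator has the form $P\cdot\prod_{i<j}(t_i-t_j)^{-2\kappa}$, where $P$ is a polynomial map, homogeneous of degree $n(n-2)\kappa$. Each component of $P$ vanishes on $\binom{n-1}2$ mirrors. So $\kappa$ is rational and $\kappa\ge(n-1)/(2n)>1/n$.
\end{proof}

\begin{claim}\label{cl:fin}
One has $\kappa\in\bbQ$, and $G$ is finite.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:fin}]
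The group $G$ permutes the weight spaces of $G_0$. If $R_i$ permuted $c\ge2$ of them cyclically, its eigenvalues on their sum would be invariant under multiplication by the $c$--th roots of unity. At most one eigenvalue differs from $1$, so this would force $-q=-1$, which we have excluded. Thus each weight space $W$ is $G$--invariant.

A power of $R_1$ is a scalar on $W$. If $\kappa\notin\bbQ$, then $R_1$ cannot have both eigenvalues $1$ and $-q$ on $W$. So all the $R_i$ are scalars on $W$, contradicting Claim \ref{cl:inv}. Hence $\kappa\in\bbQ$, and the determinant of $G$ on $W$ takes finitely many values. As $G_0$ acts by scalars on each $W$, it is finite.
\end{proof}

Finally, suppose $0<\kappa\le1/n$. Then $q$ has order $m\ge7$. Restrict to an irreducible summand of $M$. By Claim \ref{cl:inv} it has dimension at least $2$, so the $R_i$ act on it as reflections with eigenvalue $-q$, and they are not all equal. The braid relations then give $R_i\ne R_{i+1}$ for all $i$. Also $R_1\ne R_3$: otherwise $R_4$ would commute with $R_3$, and so be equal to it.

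One of $(m-1)/2$, $m/2-1$, $m/2-2$ is an integer prime to $m$ lying strictly between $m/4$ and $m/2$. Applying an automorphism of $\bbC$ to our matrices, we may therefore assume $\operatorname{Re}q<0$. The group is still finite, so it preserves a positive hermitian form. Write
\[
R_i=1-A_i,\qquad A_i=(1+q)\langle\,\cdot\,,\alpha_i\rangle\alpha_i,\qquad\|\alpha_i\|=1.
\]
Since $R_1$ and $R_3$ are distinct and commute, $\alpha_1\perp\alpha_3$. For $i=1,3$ we have
\[
0=R_iR_2R_i-R_2R_iR_2=\bigl(q-(1+q)^2|\langle\alpha_i,\alpha_2\rangle|^2\bigr)(A_i-A_2).
\]
So $|\langle\alpha_i,\alpha_2\rangle|^2=|1+q|^{-2}>1/2$ for $i=1,3$. This contradicts Bessel's inequality.
\end{proof}

\section{Holomorphy of the coframe}\label{sec:hol}

We return to the notation of Section \ref{sec:str}.

\begin{proposition}\label{prop:hol}
For an extremal cover with $g\ge6$, the function $s$ is algebraic, and $\eta$ is a holomorphic form of the field $\bbC(Y)(s)$.
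\end{proposition}

\begin{proof}
If $r=0$, the $t_i$ are constant. Then $s\in\bbC(Z)$, and $\eta$ is holomorphic by \eqref{eq:eta}. By Proposition \ref{prop:rank} we may thus assume $r=g$.

We can then write $\eta=\sum w_j\,dt_j$ uniquely with $V$--valued functions $w_j$ such that $\sum w_j=0$. The forms $\eta/s$ and $dt_j/s$ are rational, so $w=(w_1,\dots,w_n)$ is rational on $Z$. From \eqref{eq:main} we get $d\log(t_i-t_j)\circ(t_i-U)=-dt_j$. It follows that
\begin{equation}\label{eq:sys}
\omega_i=\sum_{j\ne i}(w_i-w_j)\,d\log(t_i-t_j),
\end{equation}
because both sides give $\eta$ when composed with $t_i-U$.

Put $\sigma=t_1-t_2$ and $\tau_i=t_i/\sigma$. The $\tau_i$ are rational functions. We may assume that they define a morphism $\tau:Z\to\bbP(\ft)$, which is surjective with general fibre of dimension one. Call a prime divisor of $Z$ \emph{horizontal} if it dominates $\bbP(\ft)$. Applying Lemma \ref{lem:closed} to $\vartheta$, we write
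\begin{equation}\label{eq:sigma}
d\log\sigma=dh+\sum_{\nu=0}^m\rho_\nu\,d\log h_\nu,\qquad h,h_\nu\in\bbC(Z).
\end{equation}
By choosing a suitable basis of the group generated by $1$ and the coefficients, we arrange that $\rho_0\in\bbQ$ and that $\rho_0,\dots,\rho_m$ are linearly independent over $\bbQ$.

Let $\Sigma$ be horizontal. At a general point of $\Sigma$ we use local coordinates $(z,\tau)$, where $z$ is an algebraic function which is a local equation of $\Sigma$. Let $x_i$ be a local primitive of $\omega_i$, with $\sum x_i=0$. Since the $\omega_i$ are holomorphic, we can expand
\[
x=(x_1,\dots,x_n)=\sum_{l\ge0}b_l(\tau)z^l.
\]
For $l\ge1$ the function $b_l$ is algebraic, because $\partial_zx$ is. With $\theta_{ij}=d\log(\tau_i-\tau_j)$, equation \eqref{eq:sys} splits into
\begin{align}
\partial_zx&=n\,w\,\partial_z\log\sigma,\label{eq:normal}\\
d_\tau x_i&=\sum_{j\ne i}(w_i-w_j)(\theta_{ij}+d_\tau\log\sigma).\label{eq:tang}
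\end{align}
As $w\ne0$ and $r=g$, we have $\partial_zx\ne0$. Let $k\ge1$ be the least positive index with $b_k\ne0$.

\begin{claim}\label{cl:irr}
The function $h$ has no horizontal pole.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:irr}]
Suppose $h$ has a pole of order $e$ along $\Sigma$, and take $z=h^{-1/e}$. Then $\partial_z\log\sigma=-ez^{-e-1}+O(z^{-1})$ and $d_\tau\log\sigma=\gamma+O(z)$, where $\gamma$ is a linear combination of logarithmic differentials of algebraic functions of $\tau$. By \eqref{eq:normal}, the leading term of $w$ is $-\frac{k}{ne}b_kz^{k+e}$. The coefficients of $z^k$ and $z^{k+e}$ in \eqref{eq:tang} give
\[
db_k=0,\qquad db_{k+e,i}=-\frac{k}{ne}\sum_{j\ne i}(b_{k,i}-b_{k,j})(\theta_{ij}+\gamma).
\]
On a smooth projective variety where all these functions are rational, the last sum has at most simple poles. The differential of a non--constant rational function has a pole of order at least two. So the sum vanishes.

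Apply a linear form on $V$ which sends $b_k$ to a non--zero vector $c\in\ft$. Regarding functions of $\tau$ as functions on $\ft$, homogeneous of degree zero, we obtain
\[
\sum_{j\ne i}(c_i-c_j)\,d\log(t_i-t_j)=nc_i\bigl(d\log(t_1-t_2)-\gamma\bigr)\quad\text{for all }i.
\]
The $c_i$ are not all equal, so every left hand side is non--zero. These forms are constant multiples of one another, so they have the same poles. But the $i$--th one has poles only on the mirrors $t_i=t_j$, and no mirror is of this kind for three values of $i$.
\end{proof}

Consequently, along any horizontal $\Sigma$ we have $\sigma=z^\rho\sigma_0(\tau)(1+O(z))$, where $\rho=\sum\rho_\nu\operatorname{ord}_\Sigma h_\nu$.

\begin{claim}\label{cl:res}
If $\rho\ne0$, then $\rho\in\bbQ$, the function $\sigma_0$ is algebraic, and $b_0$ is constant. If $\rho<0$, then $k+\rho>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:res}]
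Put $\kappa=-k/(n\rho)$. By \eqref{eq:normal}, $w=-\kappa b_kz^k+O(z^{k+1})$. So \eqref{eq:tang} gives $db_0=0$ and
\[
db_{k,i}=-\kappa\sum_{j\ne i}(b_{k,i}-b_{k,j})(\theta_{ij}+d\log\sigma_0).
\]
This says that the function $\beta=b_k\,\sigma_0^{n\kappa}(t_1-t_2)^{-n\kappa}$, defined on an open subset of $\ft$, satisfies \eqref{eq:KZ}. Composing with a suitable linear form on $V$, we get a non--zero projectively algebraic solution. By Proposition \ref{prop:KZ} this solution is algebraic and $\kappa\in\bbQ$. Hence $\rho\in\bbQ$ and $\sigma_0$ is algebraic. If $\rho<0$, then $\kappa>0$, so the same proposition gives $\kappa>1/n$, that is, $k+\rho>0$.
\end{proof}

\begin{claim}\label{cl:alg}
The function $\sigma$ is algebraic, and hence so is $s$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:alg}]
All horizontal residues of \eqref{eq:sigma} are rational. So $h_1,\dots,h_m$ have no horizontal zeros or poles. They are therefore locally constant on a general fibre of $\tau$, and so is $h$, by Claim \ref{cl:irr}. Thus locally $\sigma=h_0^{\rho_0}\psi$, where $\psi$ is a function of $\tau$ alone.

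Since $r=g$, the function $h_0$ is not constant along the fibres, so it vanishes along some horizontal $\Sigma$. There $\rho\ne0$, and $\sigma_0$ is $\psi$ times an algebraic function. By Claim \ref{cl:res}, $\psi$ is algebraic.
\end{proof}

We may now assume $s\in\bbC(Z)$. Let $Z'$ be the normalization of $\bbP(\ft\oplus\bbC)$ in $\bbC(Z)$, with respect to the generically finite map $t$. Let $\Sigma$ be a prime divisor of $Z'$.

If $\Sigma$ does not lie over the hyperplane at infinity, the $t_i$ are regular along it, and so is $\eta$, by \eqref{eq:eta}. Otherwise $\Sigma$ dominates that hyperplane, because $Z'\to\bbP(\ft\oplus\bbC)$ is finite. So $\Sigma$ is horizontal and $\rho$ is a negative integer. Here $t_i=O(z^\rho)$, and by Claim \ref{cl:res} we have $\omega_i=d(b_{k,i}z^k+\cdots)$ with $k+\rho\ge1$. Again $\eta=\frac1n\sum t_i\omega_i$ is regular along $\Sigma$.

Thus $\eta$ is regular on the smooth locus of $Z'$. It is closed, so it is holomorphic by Lemma \ref{lem:ext}.
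\end{proof}

\section{Albanese dimension at least 6}\label{sec:six}

\subsection{Exclusion of holomorphic eigencoframes}
The next argument starts from a classical remark on cyclic multiple planes: holomorphic $1$--forms with opposite characters have zero wedge product (see \cite{CC}).

\begin{proposition}\label{prop:cyc}
Let the group $\mu_N$ of $N$--th roots of unity act on a smooth projective variety $Y'$ of dimension $g\ge6$. Suppose there are $g$ holomorphic $1$--forms with non--zero wedge product on which $\mu_N$ acts by the tautological character. Then $Y'$ has a non--zero invariant holomorphic form of positive degree.
\end{proposition}

\begin{proof}
Suppose there is no such form. For $a\in(\bbZ/N)^*$, let $H_a\subset H^1(Y',\bbC)$ be the eigenspace of the $a$--th power of the tautological character, and let $F_a\subset H_a$ be its holomorphic part. Then $H_a=F_a\oplus\overline{F_{-a}}$.

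By hypothesis the cup product $\bigwedge^gH_1\to H^g(Y',\bbC)$ is non--zero. The automorphisms of $\bbC$ act on $H^*(Y',\bbQ)\otimes\bbC$, preserve the cup product, and permute the $H_a$ transitively. So $\bigwedge^gH_a\to H^g(Y',\bbC)$ is non--zero for every $a\in(\bbZ/N)^*$.

Suppose that $F_a$ and $F_{-a}$ are both non--zero. The product of a form in $F_a$ with a form in $F_{-a}$ is invariant, hence zero. So all these forms are proportional at a general point. Then any product of three classes of $H_a$ vanishes, a contradiction.

Hence $H_a$ equals $F_a$ or $\overline{F_{-a}}$, and accordingly $F_a$ or $F_{-a}$ spans the cotangent space at a general point. Let $\Phi$ be the set of those $a$ for which $F_a$ spans it. We have shown that $\Phi\cup-\Phi=(\bbZ/N)^*$. By Lemma \ref{lem:zero} of the Appendix, there are $a_1,\dots,a_l\in\Phi$ with sum zero, where $l\in\{4,6\}$. As $l\le g$, we can choose $\alpha_j\in F_{a_j}$ which are independent at a general point. Then $\alpha_1\wedge\dots\wedge\alpha_l$ is non--zero and invariant, a contradiction.
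\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth complex projective variety of Albanese dimension $g\ge6$. Let $Y$ be a smooth projective variety with no non--zero holomorphic forms of positive degree. Then every dominant, generically finite rational map $X\dashrightarrow Y$ has degree at least $g+2$. In particular $\irr(X)\ge g+2$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:AP} and Corollary \ref{cor:red}, it suffices to exclude extremal covers. For such a cover $s$ is algebraic, by Proposition \ref{prop:hol}. Since $d\log s=\vartheta$ is defined over $\bbC(Y)$, the conjugates of $s$ over $\bbC(Y)$ are constant multiples of $s$. So $\bbC(Y)(s)$ is a Galois extension of $\bbC(Y)$, with group some $\mu_N$ acting on $s$ by multiplication.

Let $Y'$ be an equivariant smooth projective model of this field. By Proposition \ref{prop:hol}, the components of $\eta=s\bar\eta$ satisfy the hypothesis of Proposition \ref{prop:cyc}. The resulting invariant form descends to a non--zero holomorphic form on $Y$, a contradiction.
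\end{proof}

\begin{corollary}
Every complex abelian variety $A$ of dimension $g\ge6$ has $\irr(A)\ge g+2$. The same bound holds for every variety dominating $A$, and for every $g$--dimensional subvariety of an abelian variety.
\end{corollary}

\section{Albanese dimension at most 5}\label{sec:five}

Let $\zeta$ be a primitive cube root of unity, and let $E$ be the elliptic curve $y^2=x^3+1$. Our examples are covers of $E^4$ and $E^5$ built from the rational elliptic surfaces $y^2=x^3+P(t)$. The Mordell--Weil lattices of these surfaces are studied in \cite{El}. The lattice $E_8$ also appears in Mellit's experimental study of $E^4/\mu_6$ and $E^5/\mu_6$ \cite{Me}, and the first of these quotients was proved to be unirational in \cite{COV}.

\subsection{A family of rational elliptic surfaces}
We use the following theorem of Shioda \cite{Sh}. There are fundamental invariants $p_0,\dots,p_3,q_0,\dots,q_3$ of the Weyl group of $E_8$, of degrees $20,14,8,2,30,24,18,12$, with this property. If $K$ is a field of characteristic zero and $u\in E_8\otimes K$ lies on no reflection hyperplane, then the elliptic curve
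\[
y^2=x^3+x\sum_{i=0}^3p_i(u)t^i+t^5+\sum_{i=0}^3q_i(u)t^i
\]
has Mordell--Weil lattice $E_8$ over $\overline K(t)$, and all these points are defined over $K(t)$.

The Weyl group has an element $\gamma$ with $\gamma^2+\gamma+1=0$. Let $\Lambda\cong\bbC^4$ be its $\zeta$--eigenspace in $E_8\otimes\bbC$. Since $\Lambda$ and its complex conjugate span the whole space, $\Lambda$ lies in no reflection hyperplane. The $p_i$ vanish on $\Lambda$, because their degrees are prime to $3$. Therefore
\[
u\longmapsto P_u(t)=t^5+\sum_{i=0}^3q_i(u)t^i
\]
is a finite map on $\Lambda$.

Apply Shioda's theorem to the generic point of $\Lambda$, with $K=\bbC(\Lambda)$. The rational elliptic surface
\[
S_u:\quad y^2=x^3+P_u(t)
\]
has only irreducible fibres. Its singular fibres lie over $\infty$ and over the five roots of $P_u$. Its group of sections is a free $\bbZ[\zeta]$--module, with a basis $Q_1,\dots,Q_4$ defined over $K$. Contracting nine disjoint sections $e_1,\dots,e_9$ gives a form of $\bbP^2$ with a $K$--point. Hence $S_u$ is the blow--up of $\bbP^2_K$ at nine rational points.

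\subsection{The examples}

\begin{example}\label{ex:four}
Let $X_4$ be an irreducible component of
\[
\{(u,t)\in\Lambda\times\bbC\ :\ P_u(t)=1\}.
\]
It is finite of degree at most $5$ over $\Lambda\cong\bbC^4$. For $(u,t)\in X_4$ the fibre of $S_u$ over $t$ is $E$, so we have a rational map
\[
X_4\dashrightarrow E^4,\qquad(u,t)\longmapsto\bigl(Q_1(t),\dots,Q_4(t)\bigr).
\]

We show that it is generically finite, by the usual Torelli argument for anticanonical pairs. The $e_j$ are fixed $\bbZ[\zeta]$--combinations of the $Q_i$. So the image of a general $(u,t)$ determines the nine points $e_j(t)\in E$. If $H$ is the pull--back of a line of $\bbP^2$, then $3H\sim E+\sum e_j$ and $\mathcal O_E(E)$ is trivial. Thus $H|_E$ is determined up to $3$--torsion. This leaves finitely many possibilities for the plane cubic with its nine points, hence for the pair $(S_u,E)$.

Through the anticanonical pencil, this pair determines the six singular values and the value $t$, up to a projectivity. Choose which singular value is $\infty$. The affine coordinate is then fixed up to a fifth root of unity by the conditions that the roots of the monic polynomial $P_u$ have sum zero and that $P_u(t)=1$. So there are finitely many possibilities for $(P_u,t)$, and therefore for $(u,t)$.

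A smooth projective model of $X_4$ thus has Albanese dimension $4$ and $\irr\le5$.
\end{example}

\begin{example}\label{ex:five}
The total space
\[
\mathcal S=\{(u,t,x,y)\in\Lambda\times\bbC^3\ :\ y^2=x^3+P_u(t)\}
\]
is rational, because $S_u$ is rational over $K$. A sixth root $c$ of $P_u(t)$ identifies the fibre of $S_u$ over $t$ with $E$, via $(x,y)\mapsto(x/c^2,y/c^3)$. So the five points $Q_1(t),\dots,Q_4(t),(x,y)$ define a rational map $\mathcal S\dashrightarrow E^5/\mu_6$, where $\mu_6$ acts diagonally. By Example \ref{ex:four}, its restriction to $X_4\times E$ is already dominant.

Hence $E^5/\mu_6$ is unirational, and there is a dominant map $\bbP^5\dashrightarrow E^5/\mu_6$. Let $X_5$ be a component, dominating $\bbP^5$, of the pull--back of $E^5\to E^5/\mu_6$. It dominates $E^5$ and has degree at most $6$ over $\bbP^5$. So a smooth projective model of $X_5$ has Albanese dimension $5$ and $\irr\le6$.
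\end{example}

\begin{theorem}\label{thm:ex}
Let $g\ge1$. A smooth complex projective variety $X$ of Albanese dimension $g$ with $\irr(X)=g+1$ exists if and only if $g\le5$. In that case one can take $\dim X=g$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem \ref{thm:main}. For $g\le3$, take the abelian varieties recalled in the Introduction. For $g=4,5$, combine Examples \ref{ex:four} and \ref{ex:five} with \eqref{eq:AP}.
\end{proof}

\section{Appendix: Sums of units}

\begin{lemma}\label{lem:zero}
Let $N\ge1$, and let $\Phi\subset(\bbZ/N)^*$ satisfy $\Phi\cup-\Phi=(\bbZ/N)^*$. Then there are four or six elements of $\Phi$, not necessarily distinct, whose sum is zero in $\bbZ/N$.
\end{lemma}

\begin{proof}
We argue by induction on $N$. If $N$ divides $6$, take six copies of one element. Otherwise $N$ has a prime divisor $p$ such that $p^2\mid N$ or $p\ge5$. Put $N'=N/p$ and $H=N'\bbZ/N\bbZ\cong\bbZ/p$.

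For $a\in(\bbZ/N')^*$, let $C_a$ be the set of units modulo $N$ lying over $a$, and put $\Phi_a=\Phi\cap C_a$. The set $C_a$ lies in a coset of $H$. It has $e$ elements, where $e=p$ if $p^2\mid N$ and $e=p-1$ otherwise. By hypothesis $|\Phi_a|+|\Phi_{-a}|\ge e$.

Suppose that $\Phi_a$ and $\Phi_{-a}$ are both non--empty for some $a$. If $p=2$, then $b+b+b'+b'=0$ for any $b\in\Phi_a$ and $b'\in\Phi_{-a}$. If $p\ge3$, the Cauchy--Davenport theorem shows that the subset $\Phi_a+\Phi_a+\Phi_{-a}+\Phi_{-a}$ of $H$ has at least $\min(p,2e-3)=p$ elements. So it contains zero.

In the remaining case each $\Phi_a$ is empty or equal to $C_a$. So $\Phi$ is the preimage of a set $\Phi'\subset(\bbZ/N')^*$, which satisfies the hypothesis of the lemma. By induction there are $a_1,\dots,a_l\in\Phi'$ with sum zero, where $l\in\{4,6\}$. Since $2e-1\ge p$, Cauchy--Davenport gives $C_{a_1}+\dots+C_{a_l}=H$, which contains zero.
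\end{proof}

\end{document}
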